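\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rp}{\mathbb R^+}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\1}{\mathbf 1}
\def\levy{L\'{e}vy}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newdefinition{definition}[equation]{Definition}
\newdefinition{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Limit Theorem for Lagging and Leading Coupled Continuous Time Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coupled continuous time random walk (CTRW) has a lagging and a leading version, according to whether the walker waits first or jumps first. Straka and Henry showed that both versions, together with their renewal times, converge in the Skorohod $J$-topology when the underlying space-time walk converges to a \levy\ process with strictly increasing time component. We give a short proof of this theorem. The space-time path is cut into pieces of small oscillation, and the times at which the walker enters these pieces are matched by a piecewise linear time change. We also derive the joint law of the four limit processes at a fixed time, with no regularity assumption on the potential measure.
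\end{abstract}

\maketitle

\section{Introduction}

A continuous time random walk (CTRW) is built from i.i.d.\ pairs $(J_k,W_k)$, each consisting of a jump in $\Rd$ and a waiting time \cite{MW65}. It is called coupled if $J_k$ may depend on $W_k$. In that case it matters, even in the scaling limit, whether $J_k$ is performed at the end or at the beginning of the $k$-th waiting period. Straka and Henry \cite[th.~3.6]{SH11} identified the two resulting limits and proved weak convergence in the Skorohod topology $J$ (also written $J_1$). The leading walk in dimension one had been treated before by Silvestrov and Teugels \cite{ST04}. The theorem, or the continuity statement behind it, is quoted in much later work, for instance in \cite{MS14,MSSZ15,SW24}.

In this paper we prove the theorem directly from the description of $J$ by time changes. The proof rests on one observation. If the space-time path stays in a closed set during an interval $[a,b)$, then each of the two walks stays in that set during an explicit half-open interval of physical time. The endpoints of this interval are the values of the time component at $a$ and $b$ for the lagging walk, and its left limits there for the leading walk. Along a converging sequence of paths these endpoints converge, and interpolating between them gives the required time change.

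Section 2 contains this deterministic argument. In section 3 we deduce the limit theorem (Theorem~\ref{th:limit}), whose proof is then complete. Section 4 is independent of the convergence argument and treats the second result of \cite{SH11}, the joint law of the limit processes at a fixed time (Theorem~\ref{th:law}). We keep the definitions and most of the notation of \cite{SH11}, but use none of its results.

\section{The lagging and leading mappings on Skorohod space}

Let $\Rp=[0,\infty)$, and let $\DD$ be the space of right-continuous paths with left limits (\textbf{rcll paths}) from $\Rp$ to $\Rd\times\Rp$. We write $x^-(t)=x(t-)$ and $x^+(t)=x(t+)$, with $x(0-)=x(0)$. A \textbf{time change} is an increasing homeomorphism of $\Rp$.

\paragraph{The Skorohod topology}
We have $x_n\to x$ in $(\DD,J)$ if and only if there are time changes $\lambda_n$, converging uniformly to the identity, such that $x_n\circ\lambda_n\to x$ uniformly on bounded intervals. The space $(\DD,J)$ is Polish, and the evaluations $x\mapsto x(t)$ generate its Borel $\sigma$-field \cite[th.~VI.1.14]{JS03}. By a diagonal argument, $x_n\to x$ holds as soon as for every $\eps,T>0$ and all large $n$ there is a time change $\mu_n$ with
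\begin{align}\label{eq:J}
\sup_{t\ge0}|\mu_n(t)-t|\le\eps,\qquad \sup_{t\le T}\|x_n(\mu_n(t))-x(t)\|\le\eps .
\end{align}
We also use the elementary fact that any bounded interval $[0,v)$ can be cut into finitely many intervals $[v_i,v_{i+1})$ on each of which a given rcll path oscillates by less than a given positive amount \cite[sec.~12, lem.~1]{Bil99}.

\begin{definition}
Let $\DD_\uparrow$ be the set of all $\alpha=(\beta,\sigma)\in\DD$ whose last coordinate $\sigma$ starts at $0$, is non-decreasing and is unbounded. For $\alpha\in\DD_\uparrow$ put $\ell(t)=\inf\{v\ge0:\sigma(v)>t\}$ and
\begin{align*}
\Phi\alpha=(\alpha^-\circ\ell^-)^+,\qquad \Psi\alpha=\alpha\circ\ell .
\end{align*}
\end{definition}

Both paths are rcll, because $\ell$ is non-decreasing and right-continuous. The set $\DD_\uparrow$ is Borel, being described by conditions at rational times. The mappings $\Phi,\Psi:\DD_\uparrow\to\DD$ are Borel as well, since $\{\ell(t)<v\}=\{\sigma(v-)>t\}$ and since $\alpha(v)$ and $\alpha(v-)$ are jointly measurable in $(\alpha,v)$.

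\begin{proposition}\label{prop:cont}
Let $\alpha_n\to\alpha$ in $\DD_\uparrow$, and suppose that $\sigma$ is strictly increasing. Then $\Phi\alpha_n\to\Phi\alpha$ and $\Psi\alpha_n\to\Psi\alpha$.
\end{proposition}

The proof needs only the following property of the two mappings.

\begin{lemma}\label{lem:key}
Let $\alpha\in\DD_\uparrow$ and $0\le a<b$, and let $K$ be a closed set containing $\alpha([a,b))$. Then
\begin{align*}
\Phi\alpha(t)&\in K\quad\text{ if }\ \sigma(a)\le t<\sigma(b),\\
\Psi\alpha(t)&\in K\quad\text{ if }\ \sigma(a-)\le t<\sigma(b-).
\end{align*}
\end{lemma}

\begin{proof}
If $\sigma(a)<s<\sigma(b)$, then $\ell(s-)\in(a,b]$, the strict lower bound being due to the right-continuity of $\sigma$ at $a$. Left limits of $\alpha$ at points of $(a,b]$ lie in $K$, so $\alpha^-(\ell^-(s))\in K$. Letting $s\downarrow t$ gives the first claim.

If $\sigma(a-)\le t<\sigma(b-)$, then $\sigma$ exceeds $t$ somewhere before $b$ but nowhere before $a$. Hence $\ell(t)\in[a,b)$, which gives the second claim.
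\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:cont}]
Take time changes $\lambda_n$ such that $\alpha_n\circ\lambda_n\to\alpha$ uniformly on bounded intervals, and fix $\eps,T>0$. Choose $0=v_0<\dots<v_m$ with $\sigma(v_m-)>T$ such that $\alpha$ stays within $\eps/4$ of $\alpha(v_i)$ on $[v_i,v_{i+1})$. Let $K_i$ be the closed ball of radius $\eps/2$ around $\alpha(v_i)$, and let $v_i^n=\lambda_n(v_i)$. For large $n$,
\begin{align}\label{eq:balls}
\alpha([v_i,v_{i+1}))\subset K_i\quad\text{and}\quad\alpha_n([v^n_i,v^n_{i+1}))\subset K_i,\qquad 0\le i<m .
\end{align}
Let $F$ be one of the two mappings, and put
\begin{align*}
t_i&=\sigma(v_i), & t_i^n&=\sigma_n(v_i^n) &&\text{if } F=\Phi,\\
t_i&=\sigma(v_i-), & t_i^n&=\sigma_n(v_i^n-) &&\text{if } F=\Psi.
\end{align*}
Then $t_i^n\to t_i$, because $\sigma_n\circ\lambda_n\to\sigma$ uniformly on $[0,v_m]$. Since $\sigma$ is strictly increasing we have $0=t_0<\dots<t_m$, and hence $0=t^n_0<\dots<t^n_m$ for large $n$. Let $\mu_n$ be the time change which maps each $t_i$ to $t_i^n$, is linear in between, and has slope $1$ after $t_m$. Then
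\begin{align*}
\sup_{t\ge0}|\mu_n(t)-t|=\max_i|t_i^n-t_i|\to0 .
\end{align*}
Every $t\le T$ lies in some $[t_i,t_{i+1})$, and then $\mu_n(t)\in[t_i^n,t^n_{i+1})$. By \eqref{eq:balls} and lemma~\ref{lem:key}, both $F\alpha(t)$ and $F\alpha_n(\mu_n(t))$ lie in $K_i$, which has diameter $\eps$. This is \eqref{eq:J} for $x_n=F\alpha_n$ and $x=F\alpha$.
\end{proof}

\section{The CTRW Limit Theorem}

\paragraph{Triangular arrays}
For each $n\in\N$ let $(J_k^n,W_k^n)$, $k\in\N$, be i.i.d.\ random vectors in $\Rd\times\Rp$, with $W_1^n$ not almost surely zero. Any dependence between $J_k^n$ and $W_k^n$ is allowed. We suppose that
\begin{align}\label{eq:input}
Z^n_v:=\sum_{k=1}^{\lfloor nv\rfloor}(J_k^n,W_k^n)\quad\text{ satisfies }\quad Z^n\Rightarrow Z=(B,S)\ \text{ in }(\DD,J),
\end{align}
where $Z$ is a \levy\ process, and that
\begin{align}\label{eq:assumption}
\textbf{the subordinator $S$ is strictly increasing.}
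\end{align}
Equivalently, $S$ has a positive drift or an infinite \levy\ measure. This is the standing assumption of \cite{SH11}; see remark~\ref{rem:assumption}. Almost all paths of $Z^n$ and $Z$ lie in $\DD_\uparrow$.

\paragraph{Lagging and leading walks}

\begin{definition}
Let $N_t^n=\max\{k\ge0:W_1^n+\dots+W_k^n\le t\}$. The \textbf{lagging CTRW} $X^n$, the \textbf{leading CTRW} $Y^n$, and the \textbf{last} and \textbf{next renewal times} $G^n$ and $D^n$ are defined by
\begin{align*}
(X^n_t,G^n_t)=\sum_{k=1}^{N^n_t}(J_k^n,W_k^n),\qquad
(Y^n_t,D^n_t)=\sum_{k=1}^{N^n_t+1}(J_k^n,W_k^n).
\end{align*}
\end{definition}

\begin{theorem}[Straka and Henry]\label{th:limit}
Assume \eqref{eq:input} and \eqref{eq:assumption}, and let $(X,G)=\Phi Z$ and $(Y,D)=\Psi Z$. Then
\begin{align*}
(X^n,G^n)\Rightarrow(X,G)\quad\text{ and }\quad(Y^n,D^n)\Rightarrow(Y,D)
\end{align*}
in $(\DD,J)$. The convergence holds jointly in the product space $\DD\times\DD$.
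\end{theorem}

\begin{proof}
Write $S^n$ for the last coordinate of $Z^n$. If $N_t^n=k$, then
\begin{align*}
t\in\bigl[S^n_{k/n},\,S^n_{(k+1)/n}\bigr)=\bigl[S^n_{((k+1)/n)-},\,S^n_{((k+2)/n)-}\bigr).
\end{align*}
Since $Z^n$ is constant on each interval $[j/n,(j+1)/n)$, lemma~\ref{lem:key} applies with one-point sets $K$. It gives $\Phi Z^n(t)=Z^n_{k/n}$ and $\Psi Z^n(t)=Z^n_{(k+1)/n}$. Thus $\Phi Z^n=(X^n,G^n)$ and $\Psi Z^n=(Y^n,D^n)$.

By Skorohod's representation theorem \cite[th.~6.7]{Bil99} we may assume that $Z^n\to Z$ almost surely. Proposition~\ref{prop:cont} then shows that $(\Phi Z^n,\Psi Z^n)\to(\Phi Z,\Psi Z)$ almost surely, and hence in law.
\end{proof}

\begin{remark}
The mappings $\Phi$ and $\Psi$, the statement of proposition~\ref{prop:cont} and the reduction of the theorem to it are due to Straka and Henry \cite[prop.~2.3]{SH11}. What is new here is the proof of continuity. Theirs uses the three sequential conditions for $J$-convergence in \cite[prop.~3.6.5]{EK86}, a second version of these conditions for left-continuous paths, and a continuity theorem for the inverse $\sigma\mapsto\ell$ from \cite{Whi02}. The conditions are then checked in four cases, according to whether $\ell$ is increasing or constant to the left or right of a given time. All of this is replaced by lemma~\ref{lem:key} and a linear interpolation, and the convergence of the inverses is never needed. Partitions of small oscillation and piecewise linear time changes are, of course, textbook devices \cite[sec.~12]{Bil99}.

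Other approaches are the compactness argument of \cite{ST04}, for $(Y^n,D^n)$ with $d=1$, and the study of coupled CTRW limits through marked point processes in \cite{BK13}.
\end{remark}

\begin{remark}\label{rem:assumption}
In the arXiv version of \cite{SH11} the standing assumption is worded as the requirement that $(B,S)$ not be compound Poisson. It is used there in the sense of \eqref{eq:assumption}, and is spelled out in that sense in section 4 of that paper. No weaker reading is possible. Let $d=1$ and $J_k^n=1/n$, and let $W_k^n-n^{-2}$ be Bernoulli with mean $1/n$. Then $B_v=v$ and $S$ is a Poisson process, so the pair $(B,S)$ is not compound Poisson. But $X_0^n=0$ and $Y_0^n=1/n$, whereas $X_0=Y_0>0$ is the first jump time of $S$. As evaluation at $0$ is $J$-continuous, both limit relations fail.
\end{remark}

\section{Laws of the CTRW Limit}

\begin{definition}
The \textbf{age} and the \textbf{remaining lifetime} at time $t$ are $A_t=t-G_t$ and $R_t=D_t-t$. We write $\mathbf M=\{S_v:v\ge0\}$ for the \textbf{range} of $S$, and $L_t=\inf\{v:S_v>t\}$ for its inverse.
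\end{definition}

\begin{lemma}\label{lem:path}
Let $t\ge0$. Then $v=L_t$ is the only solution of $S_{v-}\le t\le S_v$, and $(Y_t,D_t)=Z_v$. In particular, $R_t=0$ if and only if $t\in\mathbf M$. Moreover:
\begin{enumerate}[i.]
\item If $R_t>0$, then $(X_t,G_t)=Z_{v-}$.
\item If $R_t=0$, then $X_t=Y_t$ and $A_t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By its definition $L_t$ is a solution, and the intervals $[S_{v-},S_v]$ are disjoint by \eqref{eq:assumption}. If $t<S_v$, then $L=v$ on $[t,S_v)$, so $\Phi Z(t)=Z_{v-}$. If $t=S_v$, then lemma~\ref{lem:key} with $a=v$ and $b\downarrow v$ gives $\Phi Z(t)=Z_v$.
\end{proof}

\paragraph{Jump measure and potential measure}
Let $\Pi$ be the \levy\ measure of $Z$, let $\gamma\ge0$ be the drift of $S$, and let $U(C)=\E\int_0^\infty\1\{Z_v\in C\}\,dv$ be the potential measure of $Z$. It is finite on each strip $\Rd\times[0,t]$. Besides the strong Markov property, we use two standard facts. The first is that $S_v/v\to\gamma$ almost surely as $v\downarrow0$ \cite[prop.~III.8]{Ber96}. The second is the compensation formula \cite[p.~7]{Ber96}: for Borel $h\ge0$,
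\begin{align}\label{eq:comp}
\E\sum_{v:\,\Delta Z_v\ne0}h(Z_{v-},\Delta Z_v)=\iint h\bigl((y,s),(\xi,\eta)\bigr)\,U(dy,ds)\,\Pi(d\xi,d\eta).
\end{align}
As $S$ visits each level at most once, $U(\Rd\times\{s\})=0$ for all $s$. So for fixed $t$ the sets $\{s=t\}$ and $\{s+\eta=t\}$ are $U\otimes\Pi$-null, and \eqref{eq:comp} gives
\begin{align}\label{eq:endpoints}
\pr\bigl(t\in\{S_{v-},S_v\}\text{ for some jump time $v$ of }S\bigr)=0 .
\end{align}

The next two propositions deal with the event $\{R_t=0\}$.

\begin{proposition}\label{prop:drift}
Let $\gamma>0$ and $t\ge0$. As $\eps\downarrow0$, the measures $\eps^{-1}U(dy\times(t,t+\eps])$ converge weakly to a finite measure $u(dy,t)$ on $\Rd$, and
\begin{align*}
\pr(Y_t\in dy,\,R_t=0)=\gamma\,u(dy,t).
\end{align*}
\end{proposition}

\begin{proof}
For bounded continuous $g$,
\begin{align*}
\frac1\eps\int_{\Rd\times(t,t+\eps]}g(y)\,U(dy,ds)=\E\left[\frac1\eps\int_{L_t}^{L_{t+\eps}}g(B_v)\,dv\right].
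\end{align*}
The bracket is bounded by $\|g\|_\infty/\gamma$, since $L_{t+\eps}-L_t\le\eps/\gamma$. It vanishes when $\eps<R_t$. On $\{R_t=0\}$, the difference $L_{t+\eps}-L_t$ is the passage time above $\eps$ of $S'_v=S_{L_t+v}-S_{L_t}$. This process has the law of $S$, so $S'_v/v\to\gamma$ as $v\downarrow0$, and therefore $(L_{t+\eps}-L_t)/\eps\to1/\gamma$ almost surely on this event. As $B$ is right-continuous, the bracket tends almost surely to $\gamma^{-1}g(Y_t)\1\{R_t=0\}$. Dominated convergence finishes the proof.
\end{proof}

If $U$ has a continuous Lebesgue density $u(y,s)$, as is assumed in \cite{SH11} when $\gamma>0$, then taking $g$ with compact support shows that $u(dy,t)=u(y,t)\,dy$.

The driftless case is a theorem of Kesten \cite{Kes69}. We include a proof for completeness. It is a version of the known elementary arguments in \cite[sec.~III.2]{Ber96} and \cite{And06}, and we claim no novelty for it.

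\begin{proposition}\label{prop:kesten}
If $\gamma=0$, then $\pr(R_t=0)=0$ for every $t>0$.
\end{proposition}

\begin{proof}
Put $p(t)=\pr(t\in\mathbf M)$ for real $t$. Every point of $\overline{\mathbf M}\setminus\mathbf M$ is the lower end of a jump of $S$, so $p(t)=\pr(t\in\overline{\mathbf M})$ by \eqref{eq:endpoints}. Hence $p$ is upper semicontinuous, by Fatou's lemma. Since $S$ is the sum of its jumps, $\mathbf M$ is Lebesgue-null, and so $p=0$ almost everywhere. The strong Markov property at $L_s$ gives $p(t)=\E[p(t-D_s)]$ for $0\le s\le t$. Splitting off the event $\{D_s=s\}$, which has probability $p(s)$, we get
\begin{align}\label{eq:p}
p(s)p(r)\le p(s+r)\le 1-p(s)\bigl(1-p(r)\bigr),\qquad r,s\ge0 .
\end{align}

Suppose that $p(t)>0$ for some $t>0$. For $s<t$ we have $\pr(D_s=t)=0$ by \eqref{eq:endpoints}, whence
\begin{align*}
p(t)\le\pr(D_s<t)\sup_{0<r\le t-s}p(r).
\end{align*}
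As $s\uparrow t$, the events $\{D_s<t\}$ decrease to a subset of $\{t\in\overline{\mathbf M}\}$. It follows that $\limsup_{r\downarrow0}p(r)=1$, so the set $H=\{r>0:p(r)>9/10\}$ accumulates at $0$.

Fix $x\in H$, and let $s\in[0,x]$ satisfy $p(s)\ge1/2$. The upper bound in \eqref{eq:p}, applied to the pair $(s,x-s)$, gives $p(x-s)>4/5$. Applied to $(x-s,s)$, it then gives $p(s)>7/8$. By the lower bound, $p(s+r)\ge1/2$ for every $r\in H$. Starting from $p(0)=1$, induction shows that $p\ge1/2$ at all integer multiples of elements of $H$ in $[0,x]$. These are dense, so $p\ge1/2$ on $[0,x]$ by upper semicontinuity. This contradicts $p=0$ almost everywhere.
\end{proof}

\begin{theorem}\label{th:law}
For $t>0$ and Borel $f\ge0$,
\begin{align*}
\E[f(X_t,A_t,Y_t,R_t)]&=\gamma\int f(y,0,y,0)\,u(dy,t)\\
&\quad+\int\limits_{\Rd\times[0,t]}\!\!U(dy,ds)\!\!\int\limits_{\Rd\times[t-s,\infty)}\!\!\Pi(d\xi,d\eta)\,f(y,t-s,y+\xi,s+\eta-t),
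\end{align*}
where the first term is absent if $\gamma=0$. If $\gamma>0$, the formula also holds for $t=0$.
\end{theorem}

\begin{proof}
By lemma~\ref{lem:path} and propositions~\ref{prop:drift} and~\ref{prop:kesten}, the event $\{R_t=0\}$ contributes the first term. Now apply \eqref{eq:comp} to
\begin{align*}
h\bigl((y,s),(\xi,\eta)\bigr)=f(y,t-s,y+\xi,s+\eta-t)\,\1\{s\le t<s+\eta\}.
\end{align*}
By lemma~\ref{lem:path}, the sum on the left of \eqref{eq:comp} equals $f(X_t,A_t,Y_t,R_t)\1\{R_t>0\}$. The right side is the second term, because $\{s+\eta=t\}$ is $U\otimes\Pi$-null.
\end{proof}

At $t=0$ all four variables vanish. The case $t=\gamma=0$ has to be left out of the formula, since its right side is then zero.

\begin{remark}
Theorem~\ref{th:law} is \cite[th.~4.9]{SH11} without the assumptions on densities made there for $\gamma>0$. The use of the compensation formula, and of the Markov property at $L_t$ on a thin strip, follows that paper. The pathwise limit in proposition~\ref{prop:drift} replaces its Tauberian argument, and lemma~\ref{lem:path} makes its study of fixed discontinuities unnecessary. For bivariate subordinators, Griffin and Maller \cite[sec.~4]{GM11} obtained a corresponding law, also without density assumptions, in terms of the left derivative of the renewal function. An extension to Feller processes $Z$ is given in \cite{MS14}.
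\end{remark}

\end{document}
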